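\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}

\begin{document}
\title{A proof of the Total Coloring Conjecture for chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with maximum degree $\Delta$. In the 1960s, Behzad and Vizing conjectured that the vertices and edges of $G$ can be colored with $\Delta+2$ colors so that adjacent or incident elements get different colors. Chen, Fu, and Ko proved this for split graphs in 1995. In 1999, de Figueiredo, Meidanis, and de Mello proved it for dually chordal graphs, which include the interval graphs. We prove it for all chordal graphs. Our tool is the generalized edge-exchange that Seacrest and Shook used to find disjoint $1$-factors in realizations of degree sequences. With the same tool we determine the total chromatic number of every split graph: it is $\Delta+1$ unless the closed neighborhood of a vertex of maximum degree has Hilton's parity obstruction. Along the way we determine the chromatic index of split graphs. All results hold for every $\Delta$.
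\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges, $\Delta(G)$ for its maximum degree, $\alpha'(G)$ for the size of a largest matching, and $\overline{G}$ for its complement. A \emph{total coloring} gives colors to the vertices and edges so that any two adjacent or incident elements get different colors. The fewest colors in a total coloring is $\chi''(G)$, and the fewest colors in a proper edge coloring is $\chi'(G)$. A vertex of maximum degree shows that $\chi''(G)\geq\Delta(G)+1$. The Total Coloring Conjecture says that one more color is always enough.

\begin{conjecture}[Behzad \cite{Behzad}, Vizing \cite{Vizing68}]\label{conj:TCC}
Every graph $G$ satisfies $\chi''(G)\leq\Delta(G)+2$.
\end{conjecture}

A graph is \emph{chordal} if it has no induced cycle of length at least four. It is \emph{split} if its vertices can be partitioned into a clique and an independent set. Split graphs are chordal, and Chen, Fu, and Ko \cite{ChenFuKo} proved Conjecture~\ref{conj:TCC} for them in 1995. In 1999, de Figueiredo, Meidanis, and de Mello \cite{FMM99} proved it for dually chordal graphs, and hence for interval graphs and strongly chordal graphs. As far as we know, it has remained open for chordal graphs in general. Our main theorem settles this case.

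\begin{theorem}\label{thm:chordal}
Every chordal graph $G$ satisfies $\chi''(G)\leq\Delta(G)+2$.
\end{theorem}

Complete graphs of even order show that the bound is best possible. We say $G$ is \emph{Type 1} if $\chi''(G)=\Delta(G)+1$ and \emph{Type 2} if $\chi''(G)=\Delta(G)+2$. Computing $\chi''$ is NP-hard in general \cite{SanchezArroyo}. The following question has been answered for several subclasses, and Couto, Ferraz, and Klein \cite{Couto23} record it as open.

\begin{question}\label{que:split}
Which split graphs are Type 2?
\end{question}

One obstruction was found by Hilton. We say a graph $F$ of order $n$ satisfies \emph{Hilton's condition} if $n$ is even and $e(\overline{F})+\alpha'(\overline{F})<n/2$.

\begin{theorem}[\cite{Hilton}]\label{thm:hilton}
A graph of even order $n$ and maximum degree $n-1$ is Type 2 if and only if it satisfies Hilton's condition.
\end{theorem}

We answer Question~\ref{que:split} by showing that there is no other obstruction.

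\begin{theorem}\label{thm:splitTotal}
A split graph $G$ with at least one edge is Type 2 if and only if $G[N[v]]$ satisfies Hilton's condition for some vertex $v$ of maximum degree.
\end{theorem}

Our proof of Theorem~\ref{thm:splitTotal} passes through its counterpart for edge colorings. By Vizing's Theorem \cite{Vizing64}, $\chi'(G)$ is $\Delta(G)$ or $\Delta(G)+1$. A graph $F$ of order $n$ is \emph{overfull} if $e(F)>\Delta(F)\lfloor n/2\rfloor$.

\begin{theorem}\label{thm:splitEdge}
A split graph $G$ with at least one edge has $\chi'(G)=\Delta(G)+1$ if and only if $G[N[v]]$ is overfull for some vertex $v$ of maximum degree.
\end{theorem}

Section~\ref{sec:discussion} reviews earlier methods, explains ours, and gives two corollaries. Section~\ref{sec:notation} fixes notation and collects basic facts. The exchange lemmas are in Section~\ref{sec:exchanges}. Theorems~\ref{thm:chordal}, \ref{thm:splitEdge}, and \ref{thm:splitTotal} are proved in Sections~\ref{sec:chordal}, \ref{sec:splitEdge}, and \ref{sec:splitTotal}, respectively.

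\section{Discussion}\label{sec:discussion}

We first describe what was known and where our tools come from. We then explain what is new and draw some consequences.

\subsection{Past Work and Strategies}

Conjecture~\ref{conj:TCC} holds when $\Delta\leq5$ (see Kostochka \cite{Kostochka}) and when $\Delta$ is at least three quarters of the order \cite{HiltonHind}. Molloy and Reed \cite{MolloyReed} proved $\chi''\leq\Delta+10^{26}$ for large $\Delta$. Isobe, Zhou, and Nishizeki \cite{Isobe} showed that $s$-degenerate graphs with $\Delta\geq4s+3$ are Type 1. This covers chordal graphs whose cliques have at most about $\Delta/4$ vertices, so the difficulty lies with large cliques.

The method of \cite{FMM99} does allow large cliques. One maps $G$ to $K_{\Delta+1}$ injectively on every closed neighborhood, and pulls back a total coloring of $K_{\Delta+1}$. A chordal graph need not have such a map. For example, take a triangle and give each pair of its vertices $m\geq1$ new common neighbors. Then $\Delta=2m+2$, while all $3m+3$ vertices need different images.

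For split graphs, Chen, Fu, and Ko \cite{ChenFuKo} showed that $\chi''=\Delta+1$ when $\Delta$ is even and $\chi'=\Delta$ when $\Delta$ is odd. For the other parities, Theorems~\ref{thm:splitTotal} and \ref{thm:splitEdge} were known for graphs with a universal vertex \cite{Hilton,Plantholt} and for split graphs of stretch index two \cite{Couto23}. Theorem~\ref{thm:splitTotal} was also known for split-indifference graphs \cite{Campos}. The chromatic index of split graphs is an open entry in Johnson's column \cite{Johnson}, and Theorem~\ref{thm:splitEdge} is the split case of a conjecture in \cite{FMM00}. It was known for split-comparability and split-interval graphs \cite{Gonzaga}, and further cases are treated in \cite{Couto24} by swapping colors to repair conflicts.

Our main tool comes from the study of degree sequences. Given two vertices $u$ and $v$ of an edge-colored complete graph, one swaps the colors of $uy$ and $vy$ for a sequence of vertices $y$, chosen so that each swap corrects the imbalance left by the previous one. This is the multi-switch of Seacrest \cite{Seacrest}. Shook \cite{Shook} developed it as the generalized edge-exchange, and showed that an inequality between the degrees of $u$ and $v$ forces many disjoint exchanges. Closely related operations are the vertex-switching of one-factorizations \cite{Kaski} and the balancing steps of Bryant \cite{Bryant} and of Dotan and Linial \cite{DotanLinial}. We also use Vizing's fans \cite{Vizing64} and the compression of Kelmans \cite{Kelmans}, which replaces two neighborhoods by their union and intersection.

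\subsection{Our Contributions}

We use exchanges to carry a proper coloring from one graph to another. An exchange between $u$ and $v$ does not change the set of colors at any other vertex. It can therefore be performed on one side of a separator without disturbing the other side, which is not true of a Kempe change.

To prove Theorem~\ref{thm:chordal}, we color $G$ one vertex at a time. Each uncolored part is attached to a clique $Q$, and we represent that part by a colored stand-in clique with $\Delta+1-|Q|$ vertices. This is a form of the pullback in \cite{FMM99} in which the coloring of the target is allowed to change. Two changes are needed. When the uncolored part falls into pieces, Lemma~\ref{lem:move} divides the colors reserved at $Q$ among them. When a vertex leaves $Q$, Lemma~\ref{lem:simplicial} enlarges the stand-in. Every step is constructive, and the proof gives a polynomial-time coloring algorithm.

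For split graphs, Lemma~\ref{lem:move} shows that compressing two vertices of the independent set never makes the graph easier to color. We compress for as long as no parity obstruction appears. This leads to graphs in which at least half of the clique vertices have the same closed neighborhood, and we color those directly. The resulting criteria are easy to test.

\begin{corollary}
The total chromatic number of a split graph can be computed in polynomial time.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:chordal} and \ref{thm:splitTotal}, one maximum matching computation for each vertex of maximum degree is enough.
\end{proof}

\begin{corollary}
Let $G$ be a split graph with degrees $d_1\geq\dots\geq d_n$, where $\Delta=d_1\geq1$, and let $k=\max\{i:d_i\geq i-1\}$. Then $\chi'(G)=\Delta+1$ if and only if $\Delta$ is even and
\[\binom{k}{2}+\sum_{i=k+1}^{\Delta+1}d_i>\frac{\Delta^2}{2}.\]
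\end{corollary}
\begin{proof}
Partition $V(G)$ into a clique $K$ and an independent set $S$ with $|K|$ largest. Degrees are at least $|K|-1$ in $K$ and at most $|K|-1$ in $S$. Thus, as in \cite{HammerSimeone}, $|K|=k$ and the degrees in $S$ are $d_{k+1},\ldots,d_n$. The left side is therefore the most edges spanned by a set of $\Delta+1$ vertices that contains $K$. The closed neighborhood of a vertex of degree $\Delta$ is such a set. Conversely, if such a set spans more than $\Delta^2/2$ edges, then it has fewer than $\Delta/2$ non-adjacent pairs, so it is the closed neighborhood of one of its vertices. Now apply Theorem~\ref{thm:splitEdge}.
\end{proof}

We do not determine the type of every chordal graph, since Lemma~\ref{lem:simplicial} needs a spare color. Theorem~\ref{thm:splitTotal} suggests the following question.

\begin{question}
Does every chordal graph of Type 2 have a vertex $v$ of maximum degree such that $G[N[v]]$ satisfies Hilton's condition?
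\end{question}

\section{Notation and Basic Facts}\label{sec:notation}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $[r]$ for $\{1,\ldots,r\}$. A clique may be empty. A \emph{$p$-coloring} is a proper edge coloring with colors from $[p]$. Under a given $p$-coloring, $C(v)$ is the set of colors on the edges at $v$, and the other colors of $[p]$ are \emph{missing} at $v$.

We use chordality only through the following well-known fact.

\begin{lemma}\label{lem:chordal}
Let $Q$ be a clique of a chordal graph $G$, and let $H\subseteq V(G)-Q$ be non-empty with $G[H]$ connected. If every vertex of $Q$ has a neighbor in $H$, then some vertex of $H$ is adjacent to all of $Q$.
\end{lemma}
\begin{proof}
Choose $x_0\in H$ with the most neighbors in $Q$, and suppose $v\in Q$ is not one of them. Let $x_0\ldots x_l$ be a shortest path in $G[H]$ from $x_0$ to a neighbor of $v$. Let $u\in Q\cap N(x_0)$, and let $i$ be largest with $ux_i\in E(G)$. If $i<l$, then $ux_i\ldots x_lvu$ is an induced cycle of length at least four. Thus $i=l$. So $x_l$ is adjacent to $v$ and to all of $Q\cap N(x_0)$, contrary to the choice of $x_0$.
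\end{proof}

K\H{o}nig's Theorem states that every bipartite graph $B$ has a $\Delta(B)$-coloring. For split graphs we need a version with parities.

\begin{lemma}\label{lem:odd}
Let $B$ be a bipartite graph with $\Delta(B)\leq q/2$, $e(B)\geq q$, and $e(B)\equiv q\pmod2$. Then $B$ has a $q$-coloring that uses every color an odd number of times.
\end{lemma}
\begin{proof}
Partition $E(B)$ into at most $q/2$ non-empty matchings, and divide each one of even size into two of odd size. We obtain at most $q$ matchings, all of odd size, so their number has the parity of $q$. While there are fewer than $q$, one of them has at least three edges, and we split two single edges off from it.
\end{proof}

\section{Generalized Edge-Exchanges}\label{sec:exchanges}

Let $\varphi$ assign colors from $[p]$ to the edges of a graph $F$, and let $u$ and $v$ be distinct vertices, adjacent or not. We define a directed multigraph $\Gamma(u,v)$ on $[p]$ with an arc from $\varphi(vy)$ to $\varphi(uy)$ for every common neighbor $y$ of $u$ and $v$. To \emph{exchange along} a directed path $c_0c_1\ldots c_l$ is to swap the colors of $uy$ and $vy$ for each $y$ that gives an arc of the path. The net effect is that $v$ trades $c_0$ for $c_l$ and $u$ trades $c_l$ for $c_0$. Every other vertex sees the same colors as before.

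When $\varphi$ is proper, all in-degrees and out-degrees of $\Gamma(u,v)$ are at most one. A color of in-degree zero then starts a unique maximal path, possibly of length zero, and this path ends at a color of out-degree zero. Two such paths with different starts are disjoint. Throughout, we let
\[X(u,v)=N(u)-N[v]\qquad\text{and}\qquad Y(u,v)=N(v)-N[u].\]
To \emph{move} a set $Z\subseteq X(u,v)$ from $u$ to $v$ is to replace the edge $ux$ by $vx$ for every $x\in Z$. Our first lemma adapts the disjoint exchanges of \cite{Shook} to proper colorings.

\begin{lemma}\label{lem:move}
Let $\varphi$ be a $p$-coloring of $F$, and let $X=X(u,v)$ and $Y=Y(u,v)$. There is a set $X_0\subseteq X$ with $|X_0|\geq|X|-|Y|$ such that the following holds for every $Z\subseteq X_0$. The graph obtained by moving $Z$ from $u$ to $v$ has a $p$-coloring in which the edges avoiding $u$ and $v$ keep their colors, $C(y)$ is unchanged for all $y\notin\{u,v\}$, and $C(u)\cup C(v)$ is unchanged. In particular, if $Y=\emptyset$, then any subset of $X$ can be moved.
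\end{lemma}
\begin{proof}
For $x\in X$, the color $\varphi(ux)$ has in-degree zero in $\Gamma(u,v)$. Let $P_x$ be the maximal path that it starts, and let $c_x$ be the last color of $P_x$. These paths are disjoint, so the colors $c_x$ are distinct. Each $c_x$ appears at $u$ on an edge other than $uv$, and it has out-degree zero. Hence $c_x$ is missing at $v$ or equals $\varphi(vy)$ for some $y\in Y$. Let $X_0$ consist of those $x$ for which $c_x$ is missing at $v$. Then $|X_0|\geq|X|-|Y|$.

For each $x\in Z$, exchange along $P_x$ and replace $ux$ by an edge $vx$ of color $\varphi(ux)$. The net effect is that $u$ loses $c_x$ and $v$ gains $c_x$. The result is therefore proper and has the stated properties.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\varphi$ be a $p$-coloring of $F$, and suppose $Y(u,v)=\emptyset$. If $c$ is missing at $u$, then exchanging along some path of $\Gamma(u,v)$ gives a $p$-coloring in which $c$ is missing at $v$.
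\end{lemma}
\begin{proof}
We may assume that $c$ appears on an edge $vy$. Here $y\neq u$, so $y$ is a common neighbor of $u$ and $v$. Thus $c$ has in-degree zero and starts a maximal path of positive length. The last color $c'$ of this path appears at $u$ on an edge other than $uv$, and it has out-degree zero. Since $Y(u,v)=\emptyset$, it is missing at $v$. The exchange makes $v$ trade $c$ for $c'$ and $u$ trade $c'$ for $c$.
\end{proof}

The next proof is Vizing's fan argument with an exchange in place of the Kempe change. This keeps all recoloring inside one clique.

\begin{lemma}\label{lem:simplicial}
Let $\varphi$ be a $p$-coloring of $F$, and let $W$ be a clique whose vertices have degree at most $p-2$ in $F$. Add a new vertex $f$ with neighborhood $W$. The new graph has a $p$-coloring that agrees with $\varphi$ on every edge of $F$ outside $F[W]$.
\end{lemma}
\begin{proof}
We add the edges at $f$ one at a time. Suppose some have been added and colored as required, and let $fx_0$ be the next. Every vertex of $W$ has a missing color.

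We build distinct vertices $x_0,x_1,\ldots$ of $W$ and colors $c_0,c_1,\ldots$ as follows. Given $x_j$, let $c_j$ be missing at $x_j$. Stop if $c_j$ is missing at $f$ or if $c_j=c_i$ for some $i<j$. Otherwise, let $fx_{j+1}$ be the edge at $f$ of color $c_j$. The vertex $x_{j+1}$ is new, because $x_0$ is not yet adjacent to $f$ and $fx_1,\ldots,fx_j$ have colors $c_0,\ldots,c_{j-1}$. So the process stops at some $j$.

If $c_j$ is missing at $f$, then we add $fx_0$ and give $fx_h$ the color $c_h$ for $0\leq h\leq j$.

Suppose instead that $c_j=c_i$ with $i<j$. Add $fx_0$, give $fx_h$ the color $c_h$ for $0\leq h<i$, and delete $fx_i$. This coloring is proper, and $c_i$ is missing at both $x_i$ and $x_j$. Since $W$ is a clique, $Y(x_j,f)=\emptyset$. By Lemma~\ref{lem:push}, an exchange between $x_j$ and $f$ makes $c_i$ missing at $f$. It recolors only edges inside $W\cup\{f\}$ and leaves $C(x_i)$ unchanged. We can now restore $fx_i$ with color $c_i$.
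\end{proof}

The last lemma is needed only for split graphs. Its second half is a case of Cruse's embedding theorem \cite{Cruse}, which we prove by the balancing argument of \cite{Bryant,DotanLinial}.

\begin{lemma}\label{lem:complete}
Let $p\geq2$ be even, and let $V(F)$ be partitioned into $M$, $U$, and an independent set $O$ such that
\begin{enumerate}[label=(\roman*)]
\item $|M|+|U|=p+1$ and $|U|\leq p/2+1$,
\item $N[v]=M\cup U$ for every $v\in M$, and
\item every vertex of $U$ has degree $p$.
\end{enumerate}
Let $B$ be the bipartite graph formed by the edges between $U$ and $O$. Suppose that $B$ and possibly some edges of $F[U]$ are properly colored from $[p]$, with every color used an odd number of times on $B$. Then this extends to a $p$-coloring of $F$.
\end{lemma}
\begin{proof}
Let $m=|M|$. Each vertex of $U$ has degree $p-m=|U|-1$ in $F-M$. Thus an edge of $F[U]$ meets at most $2(|U|-2)<p$ other edges of $F-M$, and we can finish coloring $F-M$ greedily. Each vertex of $U$ now has exactly $m$ missing colors. Put them on its $m$ edges to $M$ in any order.

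Let $x_c$ be the number of edges of color $c$ between $U$ and $M$. Every vertex of $U$ sees $c$ once, and an odd number of them see it in $B$. Hence $x_c\leq|U|-1\leq m$ and $x_c\equiv|U|-1\equiv m\pmod2$. Moreover,
\[\sum_{c}\frac{m-x_c}{2}=\frac{m(p-|U|)}{2}=\binom m2.\]
So we can color $F[M]$, not necessarily properly, using each color $c$ exactly $(m-x_c)/2$ times. Let $\deg_c(v)$ count the edges of color $c$ at $v$. The assignment is proper at every vertex outside $M$, and $\sum_{v\in M}\deg_c(v)=m$ for each $c$. Among the assignments that have these two properties and agree with ours on $F-M$, take one minimizing $\sum_c\sum_{v\in M}\deg_c(v)^2$.

Suppose $\deg_c(v)\geq2$ for some $v\in M$. Then $\deg_c(u)=0$ for some $u\in M$. In $\Gamma(u,v)$, the out-degree of any color $b$ minus its in-degree is $\deg_b(v)-\deg_b(u)$. No arc leaves the set of colors reachable from $c$, so this set contains a color $b$ with $\deg_b(v)<\deg_b(u)$. Exchange along a path from $c$ to $b$. This keeps both properties, lowers the contribution of $c$ to the sum, and does not raise the contribution of $b$. The contradiction shows that the assignment is proper.
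\end{proof}

\section{Proof of Theorem~\ref{thm:chordal}}\label{sec:chordal}

\begin{proof}
Let $\Delta=\Delta(G)$ and $p=\Delta+2$. A \emph{branch} is a pair $(Q,H)$ of disjoint vertex sets such that $Q$ is a clique and every neighbor of a vertex of $H$ lies in $Q\cup H$. We let $G(Q,H)$ be the graph on $Q\cup H$ formed by the edges of $G$ with at least one end in $H$. For $y\in Q$, let $a(y)=|N(y)\cap H|$. With $r=\Delta+1-|Q|$, we have $a(y)\leq r$ because $Q$ is a clique.

Given a family $I=(I_y)_{y\in Q}$ of subsets of $[r]$, we define a graph $T(I)$ as follows. Its vertices are those of $Q$ and new vertices $\omega,w_1,\ldots,w_r$. The new vertices form a clique, and each $y\in Q$ is adjacent exactly to $\omega$ and to the $w_i$ with $i\in I_y$. The edges at $\omega$ will represent vertex colors. The \emph{boundary} of a $p$-coloring $\varphi$ of $T(I)$ records, for each $y\in Q$, the color $\varphi(\omega y)$ and the set
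\[L(y)=\{\varphi(yw_i):i\in I_y\}.\]
The \emph{model} of $(Q,H)$ is the graph $T(I)$ with $I_y=[a(y)]$ for every $y$.

\begin{claim}\label{cl:reshape}
Let $\varphi$ be a $p$-coloring of the model of $(Q,H)$. If $|I_y|=a(y)$ for all $y\in Q$, then $T(I)$ has a $p$-coloring with the same boundary as $\varphi$.
\end{claim}
\begin{proof}
We use induction on $\sum_y\sum_{i\in I_y}i$. If $T(I)$ is not the model, then there are $i<j$ for which $Z=\{y\in Q:j\in I_y,\ i\notin I_y\}$ is not empty. Obtain $I'$ by replacing $j$ with $i$ in $I_y$ for each $y\in Z$. By induction, $T(I')$ has a $p$-coloring with the required boundary. In $T(I')$ we have $Y(w_i,w_j)=\emptyset$ and $Z\subseteq X(w_i,w_j)$. Moving $Z$ from $w_i$ to $w_j$ gives $T(I)$. Lemma~\ref{lem:move} colors it without changing the color of $\omega y$ or the set $C(y)$ for any $y\in Q$.
\end{proof}

\begin{claim}\label{cl:extend}
Let $\varphi$ be a $p$-coloring of the model of a branch $(Q,H)$. Then $G(Q,H)$ has a total coloring from $[p]$ in which each $y\in Q$ has color $\varphi(\omega y)$ and the edges at $y$ have the colors in $L(y)$.
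\end{claim}
\begin{proof}
We use induction on $|H|$ and, subject to that, on $|Q|$. The claim is trivial when $H=\emptyset$. Otherwise, one of three cases applies.

\emph{Case 1: $a(z)=0$ for some $z\in Q$.} Then $(Q-\{z\},H)$ is a branch. Delete $z$ from the model. The remaining graph has $\Delta+1$ vertices, so its degrees are at most $p-2$. By Lemma~\ref{lem:simplicial}, we can add a vertex $w_{r+1}$ adjacent to $\{\omega,w_1,\ldots,w_r\}$ and color the result without recoloring any edge that meets $Q-\{z\}$. This is a $p$-coloring of the model of $(Q-\{z\},H)$ with the same boundary on $Q-\{z\}$. Apply the induction hypothesis, and give the isolated vertex $z$ the color $\varphi(\omega z)$.

\emph{Case 2: $G[H]$ is disconnected.} Partition $H$ into non-empty sets $H_1$ and $H_2$ with no edges between them. Both $(Q,H_1)$ and $(Q,H_2)$ are branches. Let $a_h(y)=|N(y)\cap H_h|$ for $h\in\{1,2\}$, and let
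\[I^1_y=\{1,\ldots,a_1(y)\}\qquad\text{and}\qquad I^2_y=\{r-a_2(y)+1,\ldots,r\}.\]
These sets are disjoint since $a_1(y)+a_2(y)=a(y)\leq r$. Put $I_y=I^1_y\cup I^2_y$. By Claim~\ref{cl:reshape}, $T(I)$ has a $p$-coloring with the same boundary as $\varphi$. Its subgraph $T(I^1)$ is the model of $(Q,H_1)$. Its subgraph $T(I^2)$ is the model of $(Q,H_2)$ once we reverse the order of $w_1,\ldots,w_r$. Apply the induction hypothesis to both restrictions. The two total colorings agree on the vertices of $Q$, and their sets of edge colors at each $y\in Q$ partition $L(y)$. Their union is the required coloring.

\emph{Case 3: $G[H]$ is connected and $a(y)\geq1$ for all $y\in Q$.} By Lemma~\ref{lem:chordal}, some $x\in H$ is adjacent to all of $Q$. In particular $r\geq1$, and $(Q\cup\{x\},H-\{x\})$ is a branch. Let $b=|N(x)\cap H|$, so that $b\leq\Delta-|Q|=r-1$. In the model of $(Q,H)$, delete the edges from $w_1$ to $Q$ and the edges $w_1w_i$ with $i>b+1$. Then rename $w_1$ as $x$ and $w_i$ as $w_{i-1}$ for $i\geq2$. The result is the model of $(Q\cup\{x\},H-\{x\})$, and we apply the induction hypothesis to it.

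It remains to color the edges $xy$ with $y\in Q$. Using the original names, give $xy$ the color $\varphi(w_1y)$. The colors on $x$ and its edges are those of distinct edges at $w_1$, so they are distinct. The edges at $y$ receive exactly the colors of $L(y)$, and $\varphi(\omega y)\notin L(y)$. This is the required coloring.
\end{proof}

The pair $(\emptyset,V(G))$ is a branch whose model is $K_p$. Numbering its vertices and giving the edge $ij$ the color $i+j$ modulo $p$ is a $p$-coloring. By Claim~\ref{cl:extend}, $G$ has a total coloring with $\Delta+2$ colors.
\end{proof}

\section{Proof of Theorem~\ref{thm:splitEdge}}\label{sec:splitEdge}

We begin with a reduction that serves both theorems on split graphs. For $k,d\geq1$, a \emph{$(k,d)$-graph} is a graph with a specified partition into a clique $K$ of size $k$ and an independent set $S$, such that every vertex of $K$ has exactly $d$ neighbors in $S$. It is \emph{full} if $|S|=d$. The \emph{trace} of $y\in K$ is $N(y)\cap S$. For a $d$-set $D\subseteq S$, let $M_D$ be the set of vertices with trace $D$, and let $A_D=K-M_D$. Let $\tau(D)$ be the number of edges between $K$ and $S-D$. It equals the number of non-adjacent pairs between $K$ and $D$, and
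\begin{equation}\label{eq:tau}
|A_D|\leq\tau(D).
\end{equation}

A total coloring of a $(k,d)$-graph is \emph{strict} if no vertex of $S$ has the color of a vertex of $K$. The graph is \emph{edge-good} if it has a $(k+d-1)$-coloring, and \emph{total-good} if it has a strict total coloring with $k+d$ colors. Isolated vertices of $S$ affect neither property.

\begin{lemma}\label{lem:reduce}
Fix $k$ and $d$, and let ``good'' mean edge-good throughout or total-good throughout.
\begin{enumerate}[label=(\alph*)]
\item If the full $(k,d)$-graph is good, then every $(k,d)$-graph is good.
\item Let $t$ be an integer with $1\leq t\leq k/2$. Suppose that a $(k,d)$-graph is good whenever $|A_D|\leq t\leq\tau(D)$ for some $D$. Then a $(k,d)$-graph is good whenever $\tau(D)\geq t$ for every $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first note that for $u,v\in S$ in a good graph, there is a set $X_0\subseteq X(u,v)$ of size at least $|X(u,v)|-|Y(u,v)|$ such that moving any subset of $X_0$ from $u$ to $v$ gives a good graph. For edge colorings this is Lemma~\ref{lem:move}. Consider a strict total coloring. If $u$ and $v$ have the same color, apply Lemma~\ref{lem:move} to the edges. That color stays outside $C(u)\cup C(v)$. If their colors differ, first join a new vertex to $u$ and $v$ by edges with these two colors. After the move, these edges carry the same two colors in some order, and we give their colors to $u$ and $v$. In both cases, strictness rules out a conflict with a vertex of $K$.

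Call $\{u,v\}\subseteq S$ \emph{crossing} if $X(u,v)$ and $Y(u,v)$ are both non-empty. For such a pair in a $(k,d)$-graph $G$, let $G^{uv}$ be obtained by moving $Y(u,v)$ from $v$ to $u$. This increases $\sum_{s\in S}\deg(s)^2$. In $G^{uv}$ we have $N(v)\subseteq N(u)$, so the first paragraph lets us undo the move. Thus, if $G^{uv}$ is good, then so is $G$. A graph with no crossing pair has only one trace, so it is full apart from isolated vertices. This proves (a).

Suppose (b) fails. Among the counterexamples on given sets $K$ and $S$, choose $G$ to maximize $\sum_{s\in S}\deg(s)^2$. Write $\mu(D)=|M_D|$ in $G$. By the hypothesis, $\mu(D)<k-t$ for every $D$. In particular, there are at least two traces. Define a graph $\Lambda$ on the traces by joining $R$ and $R'$ when $|R\triangle R'|=2$ and $\mu(R)+\mu(R')>k-t$. Since $k-t\geq k/2$, any two edges of $\Lambda$ meet.

\begin{claim}\label{cl:heavy}
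Every crossing pair equals $R\triangle R'$ for some edge $RR'$ of $\Lambda$.
\end{claim}
\begin{proof}
Let $\{u,v\}$ be crossing. The graph $G^{uv}$ is not good, so by our choice of $G$ it has a set $D$ with $\tau(D)<t$. By (\ref{eq:tau}), more than $k-t$ vertices have trace $D$ in $G^{uv}$. Each of them has trace $D$ or $D\triangle\{u,v\}$ in $G$. Both occur, because every trace of $G$ belongs to fewer than $k-t$ vertices.
\end{proof}

\begin{claim}\label{cl:close}
Any two distinct traces $R$ and $R'$ satisfy $|R-R'|=1$.
\end{claim}
\begin{proof}
Otherwise, take distinct $a,b\in R-R'$ and distinct $a',b'\in R'-R$. The four pairs with one element in $\{a,b\}$ and one in $\{a',b'\}$ are crossing. By Claim~\ref{cl:heavy}, $\Lambda$ has at least four edges. Since they pairwise meet, all edges of $\Lambda$ share one end $D$. Thus every crossing pair $P$ has exactly one element in $D$, and $D\triangle P$ is a trace. By symmetry we may assume $a,b\in D$ and $a',b'\notin D$. The traces $D\triangle\{a,a'\}$ and $D\triangle\{b,b'\}$ then show that $\{a,b\}$ is crossing, although it lies in $D$.
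\end{proof}

Let $J$ and $J'$ be the intersection and the union of two distinct traces. By Claim~\ref{cl:close}, every trace contains $J$ or lies in $J'$. The same claim forbids having both a trace $J\cup\{z\}$ with $z\notin J'$ and a trace $J'-\{z'\}$ with $z'\in J$. Hence all traces belong to a list $R_1,\ldots,R_n$ of one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item $R_i=J\cup\{s_i\}$, where $S-J=\{s_1,\ldots,s_n\}$, or
\item $R_i=J'-\{s_i\}$, where $J'=\{s_1,\ldots,s_n\}$.
\end{enumerate}
For a vector $\mathbf m=(m_1,\ldots,m_n)$ of non-negative integers with sum $k$, let $G(\mathbf m)$ be the $(k,d)$-graph with $m_i$ vertices of trace $R_i$. It is unique up to isomorphism.

Suppose $G(\mathbf m)$ is good and $m_i>m_j$. Take $(u,v)=(s_i,s_j)$ in case (i) and $(u,v)=(s_j,s_i)$ in case (ii). Then $X(u,v)$ and $Y(u,v)$ consist of the vertices with traces $R_i$ and $R_j$, respectively. So some vertex can be moved, and its trace changes from $R_i$ to $R_j$. Thus goodness is preserved when a unit of $\mathbf m$ is transferred from a larger entry to a smaller one.

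Order the list so that $G=G(\mathbf m)$ with $m_1\geq\dots\geq m_n$. The graph $G(k-t,t,0,\ldots,0)$ is good by the hypothesis with $D=R_1$. Since $m_1<k-t$ and $t\leq k-t$, the vector $(k-t,t,0,\ldots,0)$ majorizes $\mathbf m$. An integer vector can be turned into any integer vector it majorizes by unit transfers from larger to smaller entries (Muirhead's Lemma, see \cite{MarshallOlkin}). Hence $G$ is good, a contradiction.
\end{proof}

For the rest of the paper, $G$ is a split graph with $\Delta=\Delta(G)\geq1$. We partition it into a clique $K$ and an independent set $S$ with $k=|K|$ largest. Then $k\geq2$, and vertices of $S$ have degree at most $k-1$. Put $d=\Delta+1-k$. If $d=0$, then $G$ is a complete graph together with isolated vertices, and both theorems reduce to the classical values of $\chi'(K_k)$ and $\chi''(K_k)$. So we assume $d\geq1$.

Attach new leaves to $K$ to turn $G$ into a $(k,d)$-graph $G^*$. We use two facts about a $d$-set $D$ in the independent set of $G^*$.
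\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} If $\tau(D)<k-1$, then $D$ contains no new leaf. In this case $G[K\cup D]$ has $\Delta+1$ vertices, and its complement has $\binom d2+\tau(D)$ edges.
\item\label{F2} If this complement has fewer than $(\Delta+1)/2$ edges, then it has an isolated vertex $v$. This vertex has degree $\Delta$ in $G$, and $N[v]=K\cup D$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:splitEdge}]
An overfull graph with maximum degree $\Delta$ is not a union of $\Delta$ matchings, which gives one direction. For the other, assume no vertex of degree $\Delta$ has an overfull closed neighborhood. We show that $G^*$ is edge-good. If $\Delta$ is odd, then $K_{\Delta+1}$ has a $\Delta$-coloring, and Lemma~\ref{lem:reduce}(a) applies. So let $\Delta$ be even.

\begin{claim}\label{cl:edgeBase}
Let $k'+d'=\Delta+1$. A $(k',d')$-graph is edge-good if some $D$ satisfies $|A_D|+d'\leq\Delta/2+1$ and $2\tau(D)+d'(d'-1)\geq\Delta$.
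\end{claim}
\begin{proof}
Attach leaves to the vertices of $D$ until they have degree $\Delta$. This takes $d'(d'-1)+\tau(D)$ leaves. Conditions (i)--(iii) of Lemma~\ref{lem:complete} hold with $p=\Delta$, $M=M_D$, and $U=A_D\cup D$. The graph $B$ has $2\tau(D)+d'(d'-1)$ edges, which is even and at least $\Delta$. Its degrees are $|U|-1$ in $U$ and at most $\max\{1,|A_D|\}$ in $O$, so they are at most $\Delta/2$. Apply Lemma~\ref{lem:odd} and then Lemma~\ref{lem:complete}.
\end{proof}

Let $t=\Delta/2-\binom d2$. Suppose $t\leq0$, and put $d'=\min\{d,\Delta/2+1\}$. Then $d'(d'-1)\geq\Delta$, so the full $(\Delta+1-d',d')$-graph is edge-good by Claim~\ref{cl:edgeBase}. It contains the full $(k,d)$-graph, and Lemma~\ref{lem:reduce}(a) applies.

Suppose $t\geq1$. We have $2t=k-(d-1)^2\leq k$ and $t+d\leq\Delta/2+1$. Thus Claim~\ref{cl:edgeBase} gives the hypothesis of Lemma~\ref{lem:reduce}(b). If $\tau(D)<t$ for some $D$ in $G^*$, then \ref{F1} and \ref{F2} give a vertex of degree $\Delta$ whose closed neighborhood has fewer than $\Delta/2$ non-adjacent pairs. That neighborhood spans more than $\Delta^2/2$ edges, so it is overfull. Hence $\tau(D)\geq t$ for every $D$, and $G^*$ is edge-good.
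\end{proof}

\section{Proof of Theorem~\ref{thm:splitTotal}}\label{sec:splitTotal}

\begin{proof}
If $G[N[v]]$ satisfies Hilton's condition for a vertex $v$ of degree $\Delta$, then $G$ is Type 2 by Theorems~\ref{thm:hilton} and \ref{thm:chordal}. Assume there is no such vertex, and let $p=\Delta+1=k+d$. We show that $G^*$ has a total coloring with $p$ colors.

If $p$ is odd, give vertex $i$ of $K_p$ the color $2i$ and edge $ij$ the color $i+j$, modulo $p$. This shows that the full $(k,d)$-graph is total-good, and Lemma~\ref{lem:reduce}(a) applies. So let $p$ be even, and put
\[t=\frac p2-\left\lfloor\frac{d^2}{2}\right\rfloor.\]

The next construction and the two claims apply to every $(k,d)$-graph with $k+d=p$. Given a $d$-set $D$, add a vertex $\omega$ with neighborhood $K$. Then attach \emph{spare} edges, each ending in a new leaf, to the vertices of $D\cup\{\omega\}$ until they have degree $p$. Call the result $F$. There are $d$ spare edges at $\omega$. At $s\in D$ there are $d$ of them, plus one for each non-neighbor of $s$ in $K$, so at most $d+|A_D|$. If
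\begin{equation}\label{eq:small}
|A_D|+d\leq p/2,
\end{equation}
then conditions (i)--(iii) of Lemma~\ref{lem:complete} hold for $F$ with $M=M_D$ and $U=A_D\cup D\cup\{\omega\}$, and
\begin{equation}\label{eq:B}
e(B)=2\tau(D)+d^2+d.
\end{equation}
Given a $p$-coloring of $F$, we give each $y\in K$ the color of $\omega y$. Only the vertices of $S$ then remain to be colored. A color on a spare edge at $s\in D$ is on no original edge at $s$, and a color on a spare edge at $\omega$ is on no vertex of $K$.

\begin{claim}\label{cl:strict}
Let $d\geq2$. If some $D$ satisfies (\ref{eq:small}) and $\tau(D)\geq t$, then the graph is total-good.
\end{claim}
\begin{proof}
If $d$ is even, put color $p$ on one spare edge at each vertex of $D\cup\{\omega\}$, and let $q=p-1$. If $d$ is odd, choose distinct $s,s'\in D$. Put color $p$ on one spare edge at each vertex of $(D-\{s\})\cup\{\omega\}$, put color $p-1$ on a further spare edge at each of $s$, $s'$, and $\omega$, and let $q=p-2$. Each color used so far is used an odd number of times.

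Let $B'$ be the uncolored part of $B$. By (\ref{eq:B}), $e(B')$ is $2\tau(D)+d^2-1$ when $d$ is even and $2\tau(D)+d^2-3$ when $d$ is odd. In both cases $e(B')\equiv q\pmod 2$, and $\tau(D)\geq t$ gives $e(B')\geq q$. Degrees in $B'$ are at most $d+|A_D|-1$ in $D\cup\{\omega\}$, at most $d$ in $A_D$, and at most $\max\{1,|A_D|\}$ in $O$. Hence
\[\Delta(B')\leq d+|A_D|-1\leq p/2-1\leq q/2.\]
Color $B'$ from $[q]$ by Lemma~\ref{lem:odd}, and extend to $F$ by Lemma~\ref{lem:complete}. Give every vertex of $S$ the color $p$, except that $s$ gets $p-1$ when $d$ is odd. All edges at $S-D$ lie in $B'$, so this is a strict total coloring.
\end{proof}

\begin{claim}\label{cl:tight}
Suppose some $D$ has $\tau(D)<t$ and the subgraph induced by $K\cup D$ does not satisfy Hilton's condition. Then the graph has a total coloring with $p$ colors.
\end{claim}
\begin{proof}
By (\ref{eq:tau}), $|A_D|+d\leq t-1+d\leq p/2$, so (\ref{eq:small}) holds. Take a maximum matching in the complement of the subgraph induced by $K\cup D$. If $\nu$ of its edges join $K$ to $D$, then it has at most $(d+\nu)/2$ edges. Since Hilton's condition fails,
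\[\binom d2+\tau(D)+\frac{d+\nu}{2}\geq\frac p2.\]
Let $x=e(B)-p$. By (\ref{eq:B}), $x$ is even and $x\geq d-\nu\geq0$. Since $\tau(D)\leq t-1$, we also have $x\leq d^2-2\lfloor d^2/2\rfloor+d-2<d$. So we can choose $d-x$ disjoint non-adjacent pairs $y_i,s_i$ with $y_i\in A_D$ and $s_i\in D$. Let $D'$ consist of the other $x$ vertices of $D$.

Put color $p$ on one spare edge at each of the $x+1$ vertices of $D'\cup\{\omega\}$. Exactly $p-1$ edges of $B$ remain, and we give them distinct colors from $[p-1]$. For each $i$, let $c_i$ be the color of a spare edge at $s_i$, and give $\omega y_i$ the color $c_i$. This is proper, and every color is used an odd number of times on $B$. Extend to $F$ by Lemma~\ref{lem:complete}.

Give the vertices of $D'$ the color $p$, and give $s_i$ the color $c_i$. The only vertex of $K$ with color $c_i$ is $y_i$, which is not adjacent to $s_i$. Finally, a vertex of $S-D$ has degree at most $\tau(D)<p/2$. Its edges and neighbors use fewer than $p$ colors, so a color is left for it.
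\end{proof}

We return to $G^*$. If $d\geq2$, then $t\leq k/2$. If $d=1$, then $k\geq3$ is odd and $t=(k+1)/2$. In both cases $t\leq k-1$. Suppose $\tau(D)<t$ for some $D$. By \ref{F1}, \ref{F2}, and our assumption on $G$, the subgraph induced by $K\cup D$ does not satisfy Hilton's condition. Claim~\ref{cl:tight} then finishes the proof. So we assume $\tau(D)\geq t$ for every $D$.

Suppose $d=1$. Every vertex in the independent set of $G^*$ has degree at most $k-t=(k-1)/2$. Add a vertex $\omega$ with neighborhood $K$. The result is a split graph with maximum degree $p$, and the closed neighborhood of a vertex of degree $p$ has at least $t+1>p/2$ non-adjacent pairs. No such neighborhood is overfull, so Theorem~\ref{thm:splitEdge} gives a $p$-coloring. Give each $y\in K$ the color of $\omega y$. The edges and neighbors of any other vertex of $G^*$ use at most $k-1$ colors, so a color is left for it.

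Suppose $d\geq2$ and $t\geq1$. Since $\lfloor d^2/2\rfloor\geq d$, we have $t+d\leq p/2$. Thus Claim~\ref{cl:strict} gives the hypothesis of Lemma~\ref{lem:reduce}(b), and $G^*$ is total-good.

Finally, suppose $d\geq2$ and $t\leq0$. Then $p\geq4$, so $d'=\min\{d,p/2\}$ satisfies $d'\geq2$ and $\lfloor(d')^2/2\rfloor\geq p/2$. By Claim~\ref{cl:strict}, with $(p-d',d')$ in place of $(k,d)$, the full $(p-d',d')$-graph has a total coloring with $p$ colors. It contains the full $(k,d)$-graph, in which every total coloring is strict. By Lemma~\ref{lem:reduce}(a), $G^*$ is total-good.
\end{proof}

\end{document}
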